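\documentclass[oneside,a4paper,12pt,centertags]{amsart}
\usepackage{vmargin}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem*{Not1}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ca}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pf}{\mathcal{P}_{\!f}}
\numberwithin{equation}{section}

\begin{document}
\title[Local Hardy Spaces via Weights]{Local Hardy Spaces of Differential Forms\\ via Weighted $L^2$ Estimates}
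\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbonaro, McIntosh and Morris proved that a class of first order differential operators $\mathcal D$, on complete Riemannian manifolds of at most exponential volume growth, have a bounded holomorphic functional calculus on the local Hardy spaces $h^p_{\mathcal D}(\wedge T^*M)$ for all $p\in[1,\infty]$. We give a short proof of this theorem under its original hypotheses. Each local tent space norm is shown to be an infimum or a supremum of $L^2$ norms with slowly varying weights. For such weights, the required estimate follows from one commutator identity and Schur's test. The proof needs no atoms, no off-diagonal estimates, and no duality or interpolation theory for tent spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}\label{SecIntro}
Goldberg's space $h^1(\R^n)$ from \cite{Goldberg} is the natural endpoint space for Fourier multipliers that behave like homogeneous functions at infinity and are smooth at the origin. The model is $i\xi_j(|\xi|^2+a)^{-1/2}$ with $a>0$, the symbol of a local Riesz transform. When volumes grow exponentially, smoothness gives way to holomorphy on a region whose width depends on the rate of growth. This goes back to Clerc and Stein \cite{ClercStein} for symmetric spaces; see Taylor \cite{Taylor} for manifolds of bounded geometry.

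Throughout, $M$ is a smooth, connected and complete Riemannian manifold with distance $\rho$ and measure $\mu$. We write $V(x,r)$ for the measure of the open ball $B(x,r)$, and $L^2$ for the space $L^2(\wedge T^*M)$ of square-integrable forms. The Hodge--Dirac operator is $D=d+d^*$, and $\Delta=D^2$. Auscher, McIntosh and Russ \cite{AMcR} attached Hardy spaces to $D$ when $\mu$ is doubling. Carbonaro, McIntosh and Morris \cite{CMM} constructed local versions $h^p_D$, recalled in Section~\ref{SecHardy}, under the following weaker condition.

\begin{Def}
The manifold $M$ is \textit{exponentially locally doubling} if, for some $A\geq1$ and $\kappa,\lambda\geq0$,
\begin{equation}\label{ELD}\tag{E$_{\kappa,\lambda}$}
V(x,\alpha r)\leq A\alpha^\kappa e^{\lambda(\alpha-1)r}V(x,r)\qquad(x\in M,\ r>0,\ \alpha\geq1).
\end{equation}
\end{Def}

For $\theta\in(0,\pi/2)$ and $r>0$, let $S^o_{\theta,r}$ be the union of the open disc $\{|z|<r\}$ and the open bisector of half-angle $\theta$ about the real axis. The algebra of bounded holomorphic functions on this set is $H^\infty(S^o_{\theta,r})$. Our purpose is to give a simple proof of the principal result of \cite{CMM}, which is Theorem~1.4 there.

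\begin{Thm}\label{ThmIntro}
Assume \eqref{ELD}, and let $\theta\in(0,\pi/2)$ and $r>0$ satisfy $r\sin\theta>\lambda/2$. If $f\in H^\infty(S^o_{\theta,r})$ and $p\in[1,\infty]$, then $f(D)$ extends boundedly to $h^p_D$, and
\[
\|f(D)u\|_{h^p_D}\lesssim\|f\|_\infty\|u\|_{h^p_D}\qquad(u\in h^p_D).
\]
\end{Thm}

\begin{Cor}\label{CorIntro}
Under \eqref{ELD}, the local Riesz transform $D(\Delta+aI)^{-1/2}$ extends boundedly to $h^p_D$ whenever $a>\lambda^2/4$ and $p\in[1,\infty]$.
\end{Cor}

We prove the general form of the theorem, \cite[Theorem~7.19]{CMM}, in which the operator need not be self-adjoint. This is Theorem~\ref{ThmMain} below. The molecular characterisation of $h^1_D$, a separate result of \cite{CMM}, is neither used nor reproved.

The norm of $h^p_D$ is a norm in the direct sum of two spaces, $t^p$ and $L^p_{\mathscr Q}$. The original proof develops atomic decompositions, duality and complex interpolation for each of them. It obtains off-diagonal estimates from iterated commutators, and then applies a $2\times2$ matrix of operators to atoms, one entry and one annulus at a time. The later account of the doubling case in \cite{AMM} rests on the same tent space tools. On Euclidean space, atoms can be avoided by a change of aperture when $1<p<\infty$ (see \cite{HvNP}), or by the dyadic form domination of Auscher, Hou, Lorist and Ros\'en \cite{AHLR}. Both methods start from off-diagonal estimates, and neither paper treats exponential growth.

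Our proof has two steps. We first regard the direct sum as a single tent space over $M\times(0,1]$, and show that its norm is an infimum ($p\leq2$) or a supremum ($p\geq2$) of weighted $L^2$ norms. The weights $w(y,t)$ change at most exponentially in $y$ on the scale $t$, and at most polynomially in $t$. We then prove the theorem for each such weight. The resolvent at $z$ is bounded with respect to the weight frozen at a height comparable to $1/|z|$. Moving to any other height $t$ costs a power of $t|z|$, which is absorbed by the decay of the functions that define the Hardy space norm.

The ingredients have well-known ancestors. The first step is a variant of the factorisation of tent spaces by Cohn and Verbitsky \cite{CV} (see also \cite{Huang}). What we add is that the weight can be made regular, at any exponential rate above $\lambda$. This is done with a tangential maximal function in the style of Peetre \cite{Peetre}. For $p=\infty$ we borrow the stopping time argument of Coifman, Meyer and Stein \cite{CMS}. Deducing $L^p$ bounds from weighted $L^2$ bounds is Rubio de Francia's principle \cite{RdF}, which was applied to tent spaces, with Muckenhoupt weights on the boundary, in \cite{APA,MP}. Conjugating a resolvent by an exponential weight is the method of Combes and Thomas \cite{CT}. Finally, the combination of a Cauchy integral with Schur's test is the usual route to a functional calculus on spaces defined by square functions, as in \cite{McIntosh,KU}.

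We write $x\lesssim y$ for $x\leq cy$, and $x\eqsim y$ for $x\lesssim y\lesssim x$. The constant $c$ may depend on $p$ and on the fixed data, but never on the function $f$, on the forms being estimated, or on the choice of weight.

Section~\ref{SecLoc} constructs the weights and Section~\ref{SecTent} uses them to describe the tent space norms. Section~\ref{SecRes} contains the resolvent estimate and Section~\ref{SecMain} the Schur test. The theorem is deduced in Section~\ref{SecHardy}. Appendix~\ref{App} records the routine comparison of our norms with those of \cite{CMM}.

\section{Localisation}\label{SecLoc}
From now on we assume \eqref{ELD}, so that
\begin{equation}\label{vol}
V(x,t)\leq Ae^{\lambda t}(t/s)^\kappa V(x,s)\qquad(0<s\leq t).
\end{equation}

\begin{Not1}
For measurable $g:M\to[0,\infty]$, let $\E_tg(y)$ be the mean of $g$ over $B(y,t)$, and let $\cM_{\rm loc}g=\sup_{0<t\leq2}\E_tg$. For $\zeta\in\C\setminus\{0\}$, let $\langle\zeta\rangle=\min\{|\zeta|,|\zeta|^{-1}\}$.
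\end{Not1}

The operator $\cM_{\rm loc}$ is bounded on $L^q(M)$ for $q>1$. This is the Hardy--Littlewood theorem, whose usual proof (see \cite[Theorem~2.2]{Heinonen}) needs only that $V(x,5t)\lesssim V(x,t)$ for $t\leq2$.

The following class depends on two parameters $b>\lambda$ and $m>1$, which will be chosen in Section~\ref{SecMain}.

\begin{Def}
The class $\cW$ consists of the Borel functions $w:M\times(0,1]\to(0,\infty)$ such that, for all $x,y\in M$ and $s,t\in(0,1]$,
\begin{align}
w(y,t)&\leq e^{b\rho(x,y)/t}\,w(x,t),\tag{W1}\label{W1}\\
w(y,t)&\leq(Ae^\lambda)^m\langle t/s\rangle^{-m\kappa}\,w(y,s).\tag{W2}\label{W2}
\end{align}
We set $w_t=w(\cdot,t)$ and $w^*=\sup_{0<t\leq1}w_t$.
\end{Def}

The class $\cW$ contains the positive constants, and is closed under reciprocals and positive multiples. Its members are bounded above and below on compact sets. The next lemma supplies all the weights that we need.

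\begin{Lem}\label{LemMajorant}
Let $1\leq q<\infty$ and $1/m\leq\ep<q$. For each nonzero $g\geq0$ in $L^q(M)$, there exists $w\in\cW$ such that
\[
w_t\geq(\E_tg^\ep)^{1/\ep}\quad\text{for all }t\in(0,1],\qquad\text{and}\qquad\|w^*\|_q\lesssim\|g\|_q.
\]
\end{Lem}
\begin{proof}
Put $G(\xi,s)=(\E_sg^\ep(\xi))^{1/\ep}$ and
\[
w(y,t)=\sup\{e^{-b\rho(y,\xi)/s}G(\xi,s):\xi\in M,\ t\leq s\leq1\}.
\]
Then $w\geq G$, the function $w$ is positive and nonincreasing in $t$, and \eqref{W1} follows from the triangle inequality. By \eqref{vol},
\begin{equation}\label{Gup}
G(\xi,s)\leq(Ae^\lambda)^m(t/s)^{m\kappa}G(\xi,t)\qquad(s\leq t\leq1).
\end{equation}
Since also $e^{-b\rho(y,\xi)/s}\leq e^{-b\rho(y,\xi)/t}$ for $s\leq t$, this gives \eqref{W2}.

To estimate $w^*(y)$, consider one term of the supremum and write $\ell=\rho(y,\xi)$. Suppose first that $\ell<1$. The inclusions $B(\xi,s)\subseteq B(y,s+\ell)\subseteq B(\xi,s+2\ell)$ and \eqref{vol} give
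\[
e^{-b\ell/s}G(\xi,s)\lesssim e^{-b\ell/s}(1+\ell/s)^{m\kappa}(\cM_{\rm loc}g^\ep(y))^{1/\ep}\lesssim(\cM_{\rm loc}g^\ep(y))^{1/\ep}.
\]
If $\ell\geq1$, then $\ell/s\geq\ell+1/s-1$, so \eqref{Gup} gives $e^{-b\ell/s}G(\xi,s)\lesssim e^{-b\ell}G(\xi,1)$. Moreover, $G(\xi,1)^q\leq\E_1g^q(\xi)$ by Jensen's inequality, and every $x\in B(\xi,1)$ satisfies $\rho(x,y)\leq\ell+1$ and $V(x,1)\lesssim V(\xi,1)$. The two cases together yield
\[
w^*(y)^q\lesssim(\cM_{\rm loc}g^\ep(y))^{q/\ep}+\int_Me^{-bq\rho(x,y)}\frac{g(x)^q}{V(x,1)}\,\d\mu(x).
\]
Now integrate in $y$. The first term contributes at most a multiple of $\|g\|_q^q$ because $q/\ep>1$. So does the second, because $bq>\lambda$ and hence
\[
\int_Me^{-bq\rho(x,y)}\,\d\mu(y)\leq\sum_{j\geq0}e^{-bqj}V(x,j+1)\lesssim V(x,1).
\]
In particular, $w^*$ is finite somewhere, so $w$ is finite everywhere by \eqref{W1}. It is Borel because it is continuous in $y$ and monotone in $t$.
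\end{proof}

\section{Local Tent Spaces}\label{SecTent}
Give $(0,1]$ the measure $\d\nu=\d t/t+\delta_1$, where $\delta_1$ is the unit mass at $1$. A measurable family of forms $F=(F_t)_{t\in(0,1]}$ then encodes a pair $(U,u)$, with $U_t=F_t$ for $t<1$ and $u=F_1$. Set
\[
\cA F(x)=\bigg(\iint_{\rho(x,y)<t}|F_t(y)|^2\,\frac{\d\mu(y)\,\d\nu(t)}{V(y,t)}\bigg)^{1/2},
\qquad
\|F\|_{L^2(w)}^2=\iint|F|^2w\,\d\mu\,\d\nu.
\]

\begin{Def}
For $p\in[1,\infty)$, let $\|F\|_{X^p}=\|\cA F\|_p$, and let
\[
\|F\|_{X^\infty}^2=\sup_{x\in M,\ 0<s\leq1}\frac1{V(x,s)}\iint_{B(x,2s)\times(0,s]}|F|^2\,\d\mu\,\d\nu.
\]
The \textit{local tent space} $X^p$ is the set of $F$ for which $\|F\|_{X^p}$ is finite.
\end{Def}

With equivalent norms, $X^p$ is the space $t^p\oplus L^p_{\mathscr Q}$ of \cite{CMM}; see Appendix~\ref{App}. The following theorem is the only property of these spaces that we use.

\begin{Thm}\label{ThmWeights}
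Let $p\in[1,\infty]$, define $q\in[1,\infty]$ by $1/q=|2/p-1|$, and let $\cW_q=\{w\in\cW:\|w^*\|_q\leq1\}$. For every measurable $F$,
\[
\|F\|_{X^p}\eqsim\inf_{w\in\cW_q}\|F\|_{L^2(1/w)}\quad\text{if }p\leq2,
\qquad
\|F\|_{X^p}\eqsim\sup_{w\in\cW_q}\|F\|_{L^2(w)}\quad\text{if }p\geq2.
\]
\end{Thm}
\begin{proof}
With the convention $0\cdot\infty=0$, Tonelli's theorem gives
\begin{equation}\label{Tonelli}
\int_M(\cA F)^2g\,\d\mu=\iint|F_t|^2\,\E_tg\,\d\mu\,\d\nu(t)
\end{equation}
for all measurable $g:M\to[0,\infty]$. For $w\in\cW$, \eqref{W1} gives
\begin{equation}\label{cone}
w(y,t)\leq e^bw^*(x)\qquad\text{whenever }\rho(x,y)<t.
\end{equation}
The case $p=2$ follows by taking $g=1$ and $w=1$. There are three other cases.

\smallskip
\noindent\textit{Case $1\leq p<2$.} Here $2/p=1+1/q$. If $w\in\cW_q$, then H\"older's inequality, \eqref{Tonelli} and \eqref{cone} show that
\[
\|\cA F\|_p^2\leq\|w^*\|_q\int_M\frac{(\cA F)^2}{w^*}\,\d\mu\leq e^b\|F\|_{L^2(1/w)}^2.
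\]
Conversely, suppose that $\|\cA F\|_p=1$. Then $g=(\cA F)^{2-p}$ has $\|g\|_q=1$. Lemma~\ref{LemMajorant} with $\ep=1/m$ provides $w\in\cW$ with $\|w^*\|_q\lesssim1$ and, by Jensen's inequality,
\[
1/w_t\leq(\E_tg^\ep)^{-1/\ep}\leq\E_t(1/g).
\]
Hence $\|F\|_{L^2(1/w)}^2\leq\int(\cA F)^2g^{-1}\,\d\mu=1$ by \eqref{Tonelli}.

\smallskip
\noindent\textit{Case $2<p<\infty$.} Here $q>1$ is conjugate to $p/2$. If $w\in\cW_q$, then
\[
\|F\|_{L^2(w)}^2\leq e^b\int_M(\cA F)^2w^*\,\d\mu\leq e^b\|\cA F\|_p^2.
\]
Conversely, let $g\geq0$ have $\|g\|_q=1$. Lemma~\ref{LemMajorant} with $\ep=1$ provides $w\in\cW$ with $\|w^*\|_q\lesssim1$ and $w_t\geq\E_tg$. Thus $\int(\cA F)^2g\,\d\mu\leq\|F\|_{L^2(w)}^2$, and we take the supremum over $g$.

\smallskip
\noindent\textit{Case $p=\infty$.} Here $q=1$. Suppose that $\|F\|_{X^\infty}=1$, and let $\cA_tF=\cA(\ca_{M\times(0,t]}F)$. By \eqref{Tonelli}, the mean of $(\cA_tF)^2$ over any ball $B(y,t)$ is at most $1$. The set $H_t=\{(\cA_tF)^2\leq2\}$ therefore occupies at least half of $B(y,t)$. For $w\in\cW_1$, we insert the factor $2\E_t\ca_{H_t}(y)\geq1$ and use \eqref{cone} to obtain
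\[
\|F\|_{L^2(w)}^2\leq2e^b\int_Mw^*(x)\bigg(\iint_{\rho(x,y)<t}\ca_{H_t}(x)|F_t(y)|^2\,\frac{\d\mu(y)\,\d\nu(t)}{V(y,t)}\bigg)\d\mu(x).
\]
The heights $t$ for which $x\in H_t$ form an initial interval of $(0,1]$, so the inner integral is at most $2$ by monotone convergence. Hence $\|F\|_{L^2(w)}^2\leq4e^b$.

Conversely, given $x\in M$ and $s\in(0,1]$, apply Lemma~\ref{LemMajorant} with $\ep=1/m$ to $g=V(x,s)^{-1}\ca_{B(x,3s)}$. The resulting weight has $\|w^*\|_1\lesssim1$, and $w\geq V(x,s)^{-1}$ on $B(x,2s)\times(0,s]$. This gives the reverse inequality.
\end{proof}

\section{Weighted Resolvent Estimates}\label{SecRes}
Let $S_{\theta,r}$ be the union of the closed disc of radius $r\geq0$ and the closed bisector of half-angle $\theta\geq0$. We consider a closed, densely defined operator $\cD$ on $L^2$, with resolvent $R_\cD(z)=(zI-\cD)^{-1}$, under the three hypotheses of \cite{CMM}.

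\begin{enumerate}\setlength{\itemsep}{4pt}
\item[(H1)] For some $\omega\in[0,\pi/2)$ and $R\geq0$, the spectrum of $\cD$ lies in $S_{\omega,R}$, and
\[
C_{\theta,r}=\sup\{|z|\,\|R_\cD(z)\|:z\notin S_{\theta,r}\}
\]
is finite whenever $\theta\in(\omega,\pi/2)$ and $r>R$. If $\phi\in H^\infty(S^o_{\theta,r})$ decays like a negative power of $|z|$, then $\phi(\cD)=\frac1{2\pi i}\int\phi(z)R_\cD(z)\,\d z$, where the integral is over the boundary of a smaller region $S^o_{\theta',r'}\supseteq S_{\omega,R}\setminus\{0\}$.
\item[(H2)] For all such $\theta$, $r$ and $\phi$, we have $\|\phi(\cD)\|\lesssim\|\phi\|_\infty$. The calculus thus extends to a bounded algebra homomorphism $f\mapsto f(\cD)$ on $H^\infty(S^o_{\theta,r})$ (see \cite{Morris}).
\item[(H3)] There is $C_\cD>0$ such that multiplication by any $\chi\in C_c^\infty(M)$ preserves the domain of $\cD$, and the commutator is a multiplication operator with $|[\cD,\chi I]u|\leq C_\cD|d\chi|\,|u|$ almost everywhere.
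\end{enumerate}
We call $(\theta,r)$ \textit{admissible} if $\theta\in(\omega,\pi/2)$, $r>R$ and
\[
r/(C_\cD C_{\theta,r})>\lambda/2.
\]

\begin{Eg}\label{EgHodge}
The Hodge--Dirac operator is self-adjoint (see \cite[Theorem~1.17]{GL}), and $[D,\chi I]$ is Clifford multiplication by $d\chi$. It therefore satisfies (H1--3) with $\omega=R=0$, $C_{\theta,r}\leq1/\sin\theta$ and $C_D=1$. Every pair with $r\sin\theta>\lambda/2$ is admissible.
\end{Eg}

We recall from \cite{AFLR} that, for each $\ep>0$, an $L$-Lipschitz function on $M$ lies uniformly within $\ep$ of a smooth $(L+\ep)$-Lipschitz function. Applying this to $\rho(x_0,\cdot)$ and using completeness, we obtain cutoffs $\chi_n\in C_c^\infty(M)$ with $0\leq\chi_n\leq1$, $\chi_n\to1$ pointwise and $\|d\chi_n\|_\infty\to0$.

\begin{Lem}\label{LemCT}
Let $z$ be in the resolvent set of $\cD$. If $v>0$ is a function on $M$ whose logarithm is $L$-Lipschitz, and $C_\cD L\|R_\cD(z)\|<1$, then
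\[
\|vR_\cD(z)u\|_2\leq\frac{\|R_\cD(z)\|}{1-C_\cD L\|R_\cD(z)\|}\,\|vu\|_2\qquad(u\in L^2).
\]
\end{Lem}
\begin{proof}
Replacing $v$ by $\min\{v,n\}$ and using monotone convergence, we may assume that $v$ is bounded. By approximating $\log v$, we may also assume that $v$ is smooth, with $|dv|\leq Lv$. Put $h=R_\cD(z)u$ and $\chi=\chi_nv$. Then
\[
(zI-\cD)(\chi h)=\chi u-[\cD,\chi I]h,
\]
so (H3) gives
\[
\|\chi_nvh\|_2\leq\|R_\cD(z)\|\big(\|vu\|_2+C_\cD(L+\|d\chi_n\|_\infty)\|vh\|_2\big).
\]
Let $n\to\infty$ and absorb the last term, which is finite.
\end{proof}

The next result involves two admissible pairs, so that the domain of $f$ may differ from the domain used to define the Hardy spaces.

\begin{Prop}\label{PropRes}
Let $(\theta,r)$ and $(\theta_0,r_0)$ be admissible. There exist $b>\lambda$ and a contour $\Gamma$ around $S_{\omega,R}$ in $S^o_{\theta,r}\cap S^o_{\theta_0,r_0}$ such that, for each $m>1$,
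\begin{equation}\label{res}
\|w_t^{1/2}R_\cD(z)u\|_2\lesssim|z|^{-1}\langle tz\rangle^{-m\kappa/2}\langle sz\rangle^{-m\kappa/2}\,\|w_s^{1/2}u\|_2
\end{equation}
for all $w\in\cW$, $z\in\Gamma$, $s,t\in(0,1]$ and $u\in L^2$. The contour avoids the origin and consists of finitely many radial segments, radial rays and arcs of circles about the origin.
\end{Prop}
\begin{proof}
Admissibility survives a small decrease of both parameters. Indeed, fix a small $\ep>0$. If $(\theta',r')$ is close enough to $(\theta,r)$, then each $z\notin S^o_{\theta',r'}$ is within $\ep|z'|$ of some $z'\notin S_{\theta,r}$, and the Neumann series at $z'$ gives
\[
|z|\,\|R_\cD(z)\|\leq(1+\ep)C_{\theta,r}/(1-\ep C_{\theta,r}).
\]
We may therefore choose admissible pairs $(\theta',r')$ and $(\theta_0',r_0')$ that are strictly smaller than the given ones in both entries. Let $\Gamma$ be the positively oriented boundary of $S^o_{\theta',r'}\cap S^o_{\theta_0',r_0'}$, and let $\alpha>\lambda/2$ be the smaller of $r'/(C_\cD C_{\theta',r'})$ and $r_0'/(C_\cD C_{\theta_0',r_0'})$. Fix $b\in(\lambda,2\alpha)$.

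For $z\in\Gamma$, put $\tau=\min\{1,\max\{r,r_0\}/|z|\}$, so that $\tau\eqsim1/|z|$. If $z$ lies on the boundary of $S^o_{\theta',r'}$, then $r'/|z|\leq\tau$, and so
\[
C_\cD\|R_\cD(z)\|\leq C_\cD C_{\theta',r'}/|z|\leq\tau/\alpha.
\]
The same bound $\tau/\alpha$ holds on the boundary of $S^o_{\theta_0',r_0'}$. By \eqref{W1}, Lemma~\ref{LemCT} applies to $v=w_\tau^{1/2}$ with $L=b/(2\tau)$, since $C_\cD L\|R_\cD(z)\|\leq b/(2\alpha)<1$. This proves that
\[
\|w_\tau^{1/2}R_\cD(z)u\|_2\lesssim|z|^{-1}\|w_\tau^{1/2}u\|_2.
\]
Finally, \eqref{W2} gives $w_t\lesssim\langle tz\rangle^{-m\kappa}w_\tau$ and $w_\tau\lesssim\langle sz\rangle^{-m\kappa}w_s$.
\end{proof}

\section{The Main Estimate}\label{SecMain}
The construction of the Hardy spaces in \cite[Definition~7.3]{CMM} starts from an admissible pair $(\theta_0,r_0)$, a number $\beta>\kappa/2$, and functions $\eta,\varphi\in H^\infty(S^o_{\theta_0,r_0})$ with
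\[
|\eta(z)|\lesssim\langle z\rangle^\beta,\qquad|\varphi(z)|\lesssim|z|^{-\beta},\qquad\int_0^1\eta(tz)^2\,\frac{\d t}t+\varphi(z)^2=1.
\]
We fix any such data; the further conditions placed on $\varphi$ there are not needed. Put $\psi_t(z)=\eta(tz)$ for $t<1$, and $\psi_1=\varphi$. The last identity becomes
\begin{equation}\label{Calderon}
\int\psi_s(z)^2\,\d\nu(s)=1.
\end{equation}

Define $(\cQ u)_t=\psi_t(\cD)u$. Then $\cQ$ maps $L^2$ into $X^2$. To see this, note that the sums $\sum_{j=0}^n\pm\eta(2^{-j}tz)$ are bounded uniformly in $n$, the signs and $t\in(1/2,1]$. Applying (H2) and averaging over the signs gives $\sum_j\|\eta(2^{-j}t\cD)u\|_2^2\lesssim\|u\|_2^2$, and we integrate this in $t$.

\begin{Thm}\label{ThmEst}
Let $(\theta,r)$ be admissible and let $f\in H^\infty(S^o_{\theta,r})$. There is a linear operator $\Pf$, whose domain contains all of the spaces $X^p$, such that:
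\begin{enumerate}\setlength{\itemsep}{3pt}
\item $\|\Pf F\|_{X^p}\lesssim\|f\|_\infty\|F\|_{X^p}$ for all $p\in[1,\infty]$ and $F\in X^p$;
\item $\Pf\cQ u=\cQ f(\cD)u$ for all $u\in L^2$.
\end{enumerate}
\end{Thm}
\begin{proof}
Take $b$ and $\Gamma$ from Proposition~\ref{PropRes}, and choose $m>1$ so that $\delta=\beta-m\kappa/2$ is positive. Since $\Gamma$ stays away from the origin, we have $|\psi_t(z)|\lesssim\langle tz\rangle^\beta$ on $\Gamma$ for all $t\in(0,1]$, including $t=1$. By Cauchy's theorem,
\[
(\psi_tf\psi_s)(\cD)=\frac1{2\pi i}\int_\Gamma\psi_t(z)f(z)\psi_s(z)R_\cD(z)\,\d z.
\]
Hence \eqref{res} gives, for all $w\in\cW$ and $u\in L^2$,
\begin{equation}\label{kernel}
\|w_t^{1/2}(\psi_tf\psi_s)(\cD)u\|_2\lesssim\|f\|_\infty\,k(t,s)\,\|w_s^{1/2}u\|_2,
\end{equation}
where
\[
k(t,s)=\int_\Gamma\langle tz\rangle^\delta\langle sz\rangle^\delta\,\frac{|\d z|}{|z|}.
\]
The integrals $\int\langle sz\rangle^\delta\,\d\nu(s)$ and $\int_\Gamma\langle tz\rangle^\delta\,|\d z|/|z|$ are bounded uniformly in $z$ and $t$, respectively. The symmetric kernel $k$ is therefore bounded and satisfies $\int k(t,s)\,\d\nu(s)\lesssim1$.

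For $F\in X^2$, define
\[
(\Pf F)_t=\int(\psi_tf\psi_s)(\cD)F_s\,\d\nu(s).
\]
This converges absolutely in $L^2$, by \eqref{kernel} with $w=1$. Minkowski's inequality, \eqref{kernel} and Schur's test now give
\begin{equation}\label{weighted}
\|\Pf F\|_{L^2(w)}\lesssim\|f\|_\infty\|F\|_{L^2(w)}\qquad(w\in\cW).
\end{equation}

To enlarge the domain, exhaust $M\times(0,1]$ by increasing compact sets $K_n$. For locally square-integrable $F$, set $\Pf F=\lim_n\Pf(\ca_{K_n}F)$ whenever this limit exists in $L^2_{\rm loc}$. This defines a single linear operator. If $F\in L^2(w)$ for some $w\in\cW$, then \eqref{weighted} shows that the limit exists in $L^2(w)$ and obeys the same bound. In particular, the two definitions agree on $X^2$.

By Theorem~\ref{ThmWeights}, each $F\in X^p$ lies in $L^2(w)$ for some $w\in\cW$. Statement (1) follows from that theorem by taking an infimum or a supremum in \eqref{weighted}.

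For (2), we use the multiplicativity of the calculus, Fubini's theorem in the integral over $\Gamma$, and \eqref{Calderon}:
\[
(\Pf\cQ u)_t=\int(\psi_tf\psi_s^2)(\cD)u\,\d\nu(s)=(\psi_tf)(\cD)u=\psi_t(\cD)f(\cD)u.\qedhere
\]
\end{proof}

\section{Local Hardy Spaces $h^p_\cD(\wedge T^*M)$}\label{SecHardy}
Let $\tilde X^\infty$ be the closure of $X^1\cap X^\infty$ in $X^\infty$, and give $X=X^1+\tilde X^\infty$ the usual norm of a sum. In \cite[Definitions~7.3 and~7.5]{CMM}, an ambient space $h^0_\cD$ is obtained by completing $L^2$ in the norm $\|\cQ u\|_X$, and $h^p_\cD$ is singled out by the tent space norm of $\cQ u$. If we identify $u$ with $\cQ u$, then those definitions read as follows.

\begin{Def}
The space $h^0_\cD$ is the closure of $\cQ(L^2)$ in $X$. The \textit{local Hardy spaces} are
\[
h^p_\cD=h^0_\cD\cap X^p\quad(1\leq p<\infty)\qquad\text{and}\qquad h^\infty_\cD=h^0_\cD\cap\tilde X^\infty,
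\]
with the norms of $X^p$ and $X^\infty$, respectively.
\end{Def}

The definition presupposes that $\cQ(L^2)\subseteq X$. The proof below does not depend on this inclusion, since it applies verbatim to the closure of $\cQ(L^2)\cap X$.

\begin{Thm}\label{ThmMain}
Let $M$ satisfy \eqref{ELD} and let $\cD$ satisfy \textup{(H1--3)}. Suppose that $\theta\in(\omega,\pi/2)$, $r>R$ and $r/(C_\cD C_{\theta,r})>\lambda/2$. If $f\in H^\infty(S^o_{\theta,r})$ and $p\in[1,\infty]$, then $f(\cD)$ extends boundedly to $h^p_\cD$, and
\[
\|f(\cD)u\|_{h^p_\cD}\lesssim\|f\|_\infty\|u\|_{h^p_\cD}\qquad(u\in h^p_\cD).
\]
\end{Thm}
\begin{proof}
By Theorem~\ref{ThmEst}(1), the operator $\Pf$ is bounded on $X^1$ and $X^\infty$, hence on $\tilde X^\infty$, and hence on $X$. By Theorem~\ref{ThmEst}(2), it maps $\cQ(L^2)$ into itself and acts there as $f(\cD)$. It therefore preserves $h^0_\cD$, on which it is the unique continuous extension of $f(\cD)$. A second application of Theorem~\ref{ThmEst}(1) shows that it maps $h^p_\cD$ into itself with the stated bound.
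\end{proof}

Theorem~\ref{ThmIntro} is the case $\cD=D$, by Example~\ref{EgHodge}.

\begin{proof}[Proof of Corollary~\ref{CorIntro}]
Take $r\in(\lambda/2,\sqrt a)$, and then $\theta$ so close to $\pi/2$ that $r\sin\theta>\lambda/2$. The closed set $S_{\theta,r}$ does not meet the cuts $\pm i[\sqrt a,\infty)$, so $z(z^2+a)^{-1/2}$ belongs to $H^\infty(S^o_{\theta,r})$. Now apply Theorem~\ref{ThmIntro}.
\end{proof}

\begin{Rem}
For a given $p\neq2$, the condition $b>\lambda$ was used only in the weaker form $bq>\lambda$, in Lemma~\ref{LemMajorant}. Choosing $b\in(\lambda/q,2\alpha)$ in Proposition~\ref{PropRes}, the same argument shows that
\[
\|\cQ f(\cD)u\|_{X^p}\lesssim\|f\|_\infty\|\cQ u\|_{X^p}\qquad(u\in L^2)
\]
as soon as $r/(C_\cD C_{\theta,r})>\lambda|1/p-1/2|$. This is the dependence on $p$ that appears in the $L^p$ multiplier theorem of \cite{Taylor}.
\end{Rem}

\appendix
\section{Comparison of the Norms}\label{App}
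We check that $\|F\|_{X^p}\eqsim\|U\|_{t^p}+\|u\|_{L^p_{\mathscr Q}}$ when $F$ encodes the pair $(U,u)$. Fix constants $0<c<C$, and let $s\leq1$. By \eqref{vol}, balls with radii in $[cs,Cs]$ whose centres are at most $Cs$ apart have comparable volumes. Consequently, a ball of radius $Cs$ contains boundedly many $cs$-separated points, and it is covered by boundedly many balls of radius $cs$ centred in it.

\smallskip
\noindent\textit{The component $U$.} For $p<\infty$, the $t^p$ norm is the $L^p$ norm of the part of $\cA F$ over $t<1$, with $V(y,t)$ replaced by the comparable quantity $V(x,t)$. For $p=\infty$, the definition is
\[
\|U\|_{t^\infty}^2=\sup_B\frac1{\mu(B)}\iint_{T(B)}|U_t(y)|^2\,\d\mu(y)\frac{\d t}t,
\]
where $B$ ranges over the balls of radius at most $2$, and $T(B)$ is the set of $(y,t)\in M\times(0,1]$ with $\rho(y,M\setminus B)\geq t$. For $s\leq1$, a box $B(x,2s)\times(0,s]$ is covered by boundedly many sets $B(\xi,s)\times(0,s]\subseteq T(B(\xi,2s))$ with $\xi\in B(x,2s)$. Conversely, if $B=B(x,\sigma)$ and $\sigma\leq2$, then $T(B)\subseteq B(x,2s)\times(0,s]$ for some $s\leq1$ with $V(x,s)\lesssim\mu(B)$. When $B=M$, take $s=1$. Otherwise some point lies at distance exactly $\sigma$ from $x$, and we take $s=\min\{2\sigma,1\}$.

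\smallskip
\noindent\textit{The component $u$.} Here $\mathscr Q=(Q_j)_j$ is a measurable partition of $M$ with $B(x_j,c)\subseteq Q_j\subseteq B(x_j,1)$ for a fixed $c>0$, and
\[
\|u\|_{L^p_{\mathscr Q}}=\|(\mu(Q_j)^{1/p}a_j)_j\|_{\ell^p},\qquad a_j=\mu(Q_j)^{-1/2}\|\ca_{Q_j}u\|_2.
\]
Every ball of radius $2$ meets boundedly many cells, whose measures are comparable to its own, and every cell lies in such a ball. This settles the case $p=\infty$.

For $p<\infty$, the contribution of $u$ to $\cA F$ is comparable to $g=(\E_1|u|^2)^{1/2}$. On $Q_j$, we have $g\lesssim\sum_ka_k$, summed over the boundedly many $k$ with $\rho(x_j,x_k)<3$. Hence $\|g\|_p\lesssim\|u\|_{L^p_{\mathscr Q}}$. Conversely, some ball $B_j$ of radius $1/2$ centred in $B(x_j,1)$ carries a fixed proportion of $\|\ca_{Q_j}u\|_2^2$, so $g\gtrsim a_j$ on $B_j$. These balls have bounded overlap and $\mu(B_j)\eqsim\mu(Q_j)$, which gives $\|u\|_{L^p_{\mathscr Q}}\lesssim\|g\|_p$.

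\end{document}
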